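\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmA}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cu}{\mathcal{K}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\Sn}{\mathbb{S}^n}
\numberwithin{equation}{section}

\begin{document}

\title[Convergence of centro-affine normal flows]
{A short proof of convergence for volume preserving centro-affine normal flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ivaki and Stancu proved that, for $1\leq p<\frac{n+1}{n-1}$, the volume preserving $p$-flow takes smooth, strictly convex, centrally symmetric bodies in $\mathbb{R}^{n+1}$ to the unit ball, modulo $SL(n+1)$. We give a short proof. One scalar maximum principle, applied to a body and its polar at the same time, bounds all principal curvatures from both sides, with no prior estimate of the Gauss curvature. No affine isoperimetric inequality is used.
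\end{abstract}

\maketitle

\section{Introduction}
Let $n\geq1$ and $N=n+1$. We write $B$ for the unit ball of $\mathbb{R}^N$, $V$ for volume, and $\cu_{sym}$ for the class of convex bodies $K=-K$ whose boundary is smooth and has positive Gauss curvature. The support function $s(z)=\max_{x\in K}\langle x,z\rangle$ will be regarded as a $1$-homogeneous function on $\mathbb{R}^N\setminus\{0\}$, and $D$, $\Delta$ will denote the Euclidean gradient and Laplacian. For $z\in\Sn$, the point of $\partial K$ with outer normal $z$ is $x_K(z)=Ds(z)$. The principal radii of curvature $\lambda_1,\dots,\lambda_n$ at that point are the eigenvalues of $D^2s(z)$ on $z^\perp$, and the Gauss curvature is $\cu=(\lambda_1\cdots\lambda_n)^{-1}$. We refer to \cite{Sch} for these and other basic facts on convex bodies.

Fix $p>0$ and put $\beta=\frac{p}{n+1+p}$. The $p$-flow moves $\partial K_t$ with normal velocity $-s(\cu/s^{n+2})^\beta z$. Equivalently, the support functions satisfy
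\begin{equation}\label{e:flow}
\partial_ts=-s\left(\frac{\cu}{s^{n+2}}\right)^{\beta}\qquad\text{on }\Sn,
\end{equation}
and the embeddings are recovered, up to reparametrization, as $x_{K_t}=Ds(\cdot,t)$.

This flow was introduced by Stancu \cite{S}. For $p=1$ it is the affine normal flow, whose convergence to ellipsoids is due to Andrews \cite{A1,A2}. Ivaki \cite{I1} treated symmetric curves for all $p\geq1$. In higher dimensions, Ivaki and Stancu \cite{IS} settled the range $1\leq p<\frac{n+1}{n-1}$, and Ivaki \cite{I2} later reached larger $p$ for bodies of nearly maximal volume product. Our purpose is to give a simpler proof of the theorem of \cite{IS}, in the following form. For $n=1$ the upper bound on $p$ is read as $+\infty$.

\begin{thmA}[Main Theorem]
Let $0<p<\frac{n+1}{n-1}$ and $K_0\in\cu_{sym}$. Then (\ref{e:flow}) has a unique maximal smooth solution $\{K_t\}_{[0,T)}\subset\cu_{sym}$ starting at $K_0$. The time $T$ is finite, $V(K_t)\to0$ as $t\to T$, and there are $L_t\in SL(n+1)$ such that
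$$\left(\frac{V(B)}{V(K_t)}\right)^{\frac1{n+1}}L_tK_t\longrightarrow B\qquad\text{as }t\to T,$$
in the sense of $C^\infty$ convergence of support functions, and hence of Gauss parametrizations.
\end{thmA}

The proof in \cite{IS} runs three maximum principle arguments. Two of them bound the Gauss curvature from above and from below. The third, for $n>1$, uses these bounds in the evolution equation of the tensor of radii of curvature. The limit is then identified through the monotonicity of the $p$-affine isoperimetric ratio, which rests on a mixed volume inequality, and the equality case of Lutwak's $p$-affine isoperimetric inequality.

Here the three arguments are replaced by one, Lemma \ref{lem:main}, which is the new step. The function $u=s^2/2$ and its Legendre transform solve equations of the same form in flat space. For both, the maximum principle gives a good quadratic term in the Laplacian. When $n\beta<1$, which is exactly the condition $p<\frac{n+1}{n-1}$, this term outweighs any possible degeneration of the speed, so the speed need not be estimated first. Since the two Hessians are inverse matrices, upper bounds for their traces bound $D^2u$ from both sides.

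The other ideas have precedents. The flow of the polar body comes from \cite{S} and was used for curvature estimates in \cite{IS}; see also \cite{LSW}, and \cite{LWZ}, where the same estimate is applied to a flow in the sphere and to its polar flow. Our test function combines a gradient weight, as in Pogorelov \cite{P}, with a quotient, as in Tso \cite{Tso}. To identify the limit we use Stancu's monotonicity of the volume product \cite{S}, as Ivaki does in \cite{I2} to preserve pinching, and Brickell's proof \cite{B} of Deicke's theorem. Both take a few lines and are proved below. The rescaling procedure is that of Andrews \cite{A2}, as in \cite{IS}. Beyond elementary convexity and maximum principles, we quote only short time existence, interior parabolic regularity, and John's theorem, all of which are also used in \cite{IS}.

\section{Two-sided bounds on the principal curvatures}
From now on $0<n\beta<1$. Let $u=s^2/2$, so that
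\begin{equation}\label{e:hess}
D^2u=sD^2s+Ds\otimes Ds.
\end{equation}
At $z\in\Sn$ we have $(D^2s)z=0$ and $\langle Ds,z\rangle=s$. Thus, in the splitting $z^\perp\oplus\mathbb{R}z$, the last diagonal entry of $D^2u$ is $s^2$ and its Schur complement is $sD^2s|_{z^\perp}$. It follows that $D^2u$ is positive definite, that the numbers $s\lambda_i$ lie between its smallest and largest eigenvalues, and that $\det D^2u=s^{n+2}/\cu$ on $\Sn$. By homogeneity, (\ref{e:flow}) is therefore equivalent to
\begin{equation}\label{e:u}
\partial_tu=-2u(\det D^2u)^{-\beta}\qquad\text{on }\mathbb{R}^N\setminus\{0\}.
\end{equation}

The Legendre transform $v(y,t)=\sup_z(\langle y,z\rangle-u(z,t))$ is half the squared support function of the polar body $K_t^\circ$. The map $z\mapsto y=Du(z,t)$ is a diffeomorphism of $\mathbb{R}^N\setminus\{0\}$, and at corresponding points
$$v=\langle Du,z\rangle-u=u,\qquad \partial_tv=-\partial_tu,\qquad D^2v=(D^2u)^{-1}.$$
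Hence both $(w,b)=(u,-\beta)$ and $(w,b)=(v,\beta)$ satisfy
\begin{equation}\label{e:w}
\partial_tw=\frac{G}{b}\,w,\qquad G:=2\beta(\det D^2w)^b,
\end{equation}
and the two functions $G$ agree at corresponding points.

Let $w$ be either $u$ or $v$. Subscripts $i,j,k$ on functions denote partial derivatives, $(w^{ij})=(D^2w)^{-1}$, and repeated indices are summed. Define
$$\cl=\frac1G\,\partial_t-w\,w^{ij}\partial_i\partial_j,\qquad \rho=\frac{|Dw|^2}{2w}.$$
For $w=u$ we have $\rho=|Ds|^2$, the squared norm of a point of $\partial K_t$, and the trace of (\ref{e:hess}) gives $\rho\leq\Delta w$. The same holds for $w=v$, with $K_t^\circ$ in place of $K_t$. Both $\rho$ and $\Delta w$ are $0$-homogeneous.

\begin{lemma}[Evolution equations]\label{lem:ev}
With $C_0=\frac1\beta+\frac{2n}{1-n\beta}$, we have
$$\cl\rho=\Big(N+\frac1b\Big)\rho-\Delta w,\qquad \cl\Delta w\leq C_0\Delta w.$$
\end{lemma}
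\begin{proof}
Put $\ell=\log\det D^2w$ and $A_k=(D^2w)^{-1/2}(D^2w_k)(D^2w)^{-1/2}$. Then
\begin{equation}\label{e:logdet}
\ell_k=w^{ij}w_{ijk}=\operatorname{tr}A_k,\qquad
\Delta\ell=w^{ij}(\Delta w)_{ij}-\sum_k|A_k|^2,
\end{equation}
where $|A_k|^2=\operatorname{tr}(A_k^2)$. Since $G_k=bG\ell_k$, differentiating (\ref{e:w}) once and twice gives
\begin{align}
G^{-1}\partial_tw_k&=\tfrac1b\,w_k+w\ell_k,\label{e:d1}\\
G^{-1}\partial_t\Delta w&=\tfrac1b\,\Delta w+2\langle Dw,D\ell\rangle+bw|D\ell|^2+w\Delta\ell.\label{e:d2}
\end{align}

By (\ref{e:w}) and (\ref{e:d1}), $\cl w=(\frac1b-N)w$ and $\cl w_k=\frac1bw_k$. Apply the product rule
\begin{equation}\label{e:prod}
\cl(fg)=f\cl g+g\cl f-2w\,w^{ij}f_ig_j
\end{equation}
to both sides of $w\rho=\frac12w_kw_k$. On the left the cross term vanishes, because homogeneity gives $w^{ij}w_i\rho_j=z_j\rho_j=0$. We get
$$w\cl\rho+\Big(\frac1b-N\Big)w\rho=\frac2b\,w\rho-w\Delta w,$$
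which is the first claim.

As $w_k$ is $1$-homogeneous, $(D^2w_k)z=0$. So the symmetric matrix $A_k$ has rank at most $n$, and $|A_k|^2\geq\ell_k^2/n$. From (\ref{e:logdet}), (\ref{e:d2}) and $|b|=\beta$,
$$\cl\Delta w\leq\frac{\Delta w}{\beta}+2|Dw||D\ell|-\frac{1-n\beta}{n}\,w|D\ell|^2
\leq\frac{\Delta w}{\beta}+\frac{n}{1-n\beta}\,\frac{|Dw|^2}{w}.$$
The second claim follows, since $|Dw|^2/w=2\rho\leq2\Delta w$.
\end{proof}

\begin{lemma}[The curvature estimate]\label{lem:main}
Let $\{K_t\}_{[0,t_0]}\subset\cu_{sym}$ be a solution of (\ref{e:flow}) with $R^{-1}\leq s\leq R$ on $\Sn\times[0,t_0]$, and let $m=\frac1{1-n\beta}$. There is a constant $C=C(n,p,R)$ such that
$$\frac{1}{C(1+t^{-m})}\,I\leq D^2u\leq C(1+t^{-m})\,I\qquad\text{for }0<t\leq t_0.$$
\end{lemma}
\begin{proof}
It is enough to treat $t=t_0$. Both $K_t$ and $K_t^\circ$ lie in $RB$, so $\rho\leq R^2$ for both choices of $w$. Set
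$$Q=\frac{\Delta w}{2R^2-\rho},$$
and maximize $t^mQ$ over $\Sn\times[0,t_0]$ \emph{and over $w\in\{u,v\}$}. The maximum is attained at a time $t_1>0$, and we compute at the maximum point. As $Q$ is $0$-homogeneous, there $DQ=0$, $D^2Q\leq0$ and $\partial_tQ\geq-mQ/t_1$. By (\ref{e:prod}) and Lemma \ref{lem:ev},
\begin{equation}\label{e:max}
-\frac{mQ}{t_1G}\leq\cl Q=\frac{\cl\Delta w+Q\,\cl\rho}{2R^2-\rho}\leq C_1Q-Q^2,
\qquad C_1=C_0+N+\frac1\beta.
\end{equation}

Let $q$ be the value of $Q$ at this point. Whichever of $u,v$ gives the maximum, we have $\Delta u\leq2R^2q$ everywhere at time $t_1$. Also, the smallest eigenvalue of $D^2u$ is at most $R^2$, since $\langle(D^2u)z,z\rangle=s^2$ on $\Sn$. Hence $\det D^2u\leq R^2(2R^2q)^n$ at time $t_1$. In both cases $G$ is a value of $2\beta(\det D^2u)^{-\beta}$ at that time, so $m/G\leq C_2q^{n\beta}$ with $C_2=C_2(n,p,R)$. Now (\ref{e:max}) yields
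$$q\leq C_1+C_2\,\frac{q^{n\beta}}{t_1}.$$
Thus either $q\leq2C_1$ or $t_1q^{1-n\beta}\leq2C_2$, and in each case
$$t_1^mq\leq2C_1t_0^m+(2C_2)^m.$$
By maximality, $\Delta u$ and $\Delta v$ are at most $C(1+t_0^{-m})$ at time $t_0$. These are the traces of the positive definite matrices $D^2u$ and $(D^2u)^{-1}$, and the lemma follows.
\end{proof}

We need two standard facts from parabolic theory. First, (\ref{e:flow}) is strictly parabolic, so every $K_0\in\cu_{sym}$ is the initial value of a unique smooth solution with $s>0$ and $\lambda_i>0$ on a maximal interval $[0,T)$, $T>0$; see \cite[Section 2]{S}. By uniqueness, $K_t=-K_t$. The second fact combines Krylov's interior estimate with Schauder theory.

\begin{thmA}[Interior regularity \cite{K,L}]
Let $\Phi(a,M)$ be a smooth function of $a>0$ and of a positive definite matrix $M$, concave in $M$, with $\partial\Phi/\partial M$ positive definite. Let $u$ be a smooth solution of $\partial_tu=\Phi(u,D^2u)$ on $\Omega\times[t_1,t_2]$, with $\Omega\subset\mathbb{R}^N$ open, such that
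$$\Lambda^{-1}\leq u\leq\Lambda,\qquad|Du|\leq\Lambda,\qquad\Lambda^{-1}I\leq D^2u\leq\Lambda I.$$
If $\Omega'\Subset\Omega$ and $\varepsilon>0$, then each space-time derivative of $u$ is bounded on $\Omega'\times[t_1+\varepsilon,t_2]$ in terms of its order and of $\Phi,\Lambda,\varepsilon,\Omega',\Omega$.
\end{thmA}

We will apply this to (\ref{e:u}) on $\Omega=\{\frac12<|z|<2\}$. The function $\Phi=-2a\exp(-\beta\log\det M)$ is concave in $M$ because $\log\det M$ is, and $\partial\Phi/\partial M=2a\beta(\det M)^{-\beta}M^{-1}$ is positive definite.

\begin{theorem}\label{thm:reg}
For each $R\geq1$ there is $\delta=\delta(n,p,R)>0$ with the following property. If $K_0\in\cu_{sym}$ and $R^{-1}B\subset K_0\subset RB$, then $\delta<T<\infty$. Moreover, on $\Sn\times[\delta/2,\delta]$ the functions $s$, $1/s$, $1/\lambda_i$ and each space-time derivative of $s$ are bounded in terms of $n,p,R$ and the order of the derivative.
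\end{theorem}
\begin{proof}
With $\gamma=2N\beta$, equation (\ref{e:flow}) reads $\partial_t(s^\gamma)=-\gamma(s^n\cu)^\beta$. At a minimum of $s$ on $\Sn$ all $\lambda_i\geq s$, and at a maximum all $\lambda_i\leq s$. The maximum principle gives
$$R^{-\gamma}-\gamma t\leq s^\gamma\leq R^\gamma-\gamma t,$$
so $T<\infty$. Define $\delta$ by $R^{-\gamma}-\gamma\delta=(2R)^{-\gamma}$. For $t\leq\delta$, as long as the solution exists, we have $(2R)^{-1}\leq s\leq R$, and Lemma \ref{lem:main} applies with $2R$ in place of $R$.

Suppose that $T\leq\delta$. Lemma \ref{lem:main} and interior regularity then bound $1/\lambda_i$ and all derivatives of $s$ on $\Sn\times[T/2,T)$. So $K_t$ converges smoothly, as $t\to T$, to a body in $\cu_{sym}$, from which the flow can be continued. This contradicts the maximality of $T$. Hence $T>\delta$, and the same two results, used on $[\delta/4,\delta]$, give the stated bounds.
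\end{proof}

\section{Convergence of the rescaled bodies}
The volume product $P(K)=V(K)V(K^\circ)$ is invariant under $GL(N)$. The first half of the next proof is Stancu's argument \cite{S}, and the second half follows Brickell \cite{B}.

\begin{lemma}[Monotonicity of the volume product]\label{lem:mon}
Along a solution of (\ref{e:flow}) in $\cu_{sym}$ we have $\frac{d}{dt}P(K_t)\geq0$. If equality holds at a time $t$, then $K_t$ is an ellipsoid centered at the origin.
\end{lemma}
\begin{proof}
On $\Sn$ let $J=\det D^2u=s^{n+2}/\cu$ and $d\nu=s^{-N}dz$, where $dz$ is the spherical measure. Then $\partial_ts=-sJ^{-\beta}$, and
\begin{align*}
V(K_t)&=\frac1N\int\frac{s}{\cu}\,dz=\frac1N\int J\,d\nu,&
\frac{d}{dt}V(K_t)&=\int\frac{\partial_ts}{\cu}\,dz=-\int J^{1-\beta}d\nu,\\
V(K_t^\circ)&=\frac1N\int d\nu,&
\frac{d}{dt}V(K_t^\circ)&=\int J^{-\beta}d\nu.
\end{align*}
Therefore
$$\frac{d}{dt}P(K_t)=\frac1{2N}\iint\big(J(z)-J(z')\big)\big(J(z')^{-\beta}-J(z)^{-\beta}\big)\,d\nu(z)\,d\nu(z')\geq0,$$
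with equality only if $J$ is constant.

In that case (\ref{e:logdet}), with $w=u$, gives $u^{ij}(\Delta u)_{ij}=\sum_k|A_k|^2\geq0$. Being $0$-homogeneous, $\Delta u$ attains its maximum on the connected open set $\mathbb{R}^N\setminus\{0\}$, so it is constant by the strong maximum principle. Then every $A_k$ vanishes. Thus $u$ is a positive definite quadratic form, and $K_t$ is a centered ellipsoid.
\end{proof}

\begin{thmA}[John \cite{J}]
For every convex body $K=-K$ in $\mathbb{R}^N$ there is an ellipsoid $E$, centered at the origin, with $E\subset K\subset\sqrt N E$.
\end{thmA}

We also use the invariance of the flow. If $u$ solves (\ref{e:u}) and $M\in GL(N)$, then so does $u(M^{\top}z,|\det M|^{-2\beta}t)$. In other words, $t\mapsto MK_{|\det M|^{-2\beta}t}$ is a solution whenever $t\mapsto K_t$ is.

\medskip
\noindent\textbf{Proof of the main theorem}:
Let $\{K_t\}_{[0,T)}$ be the maximal solution. By Theorem \ref{thm:reg}, $T<\infty$. Take $R=\sqrt N$ and the corresponding $\delta$. For $\sigma\in[0,T)$ choose a matrix $M_\sigma$ with $\det M_\sigma=V(B)/V(K_\sigma)$ that maps the ellipsoid given by John's theorem for $K_\sigma$ to a ball $rB$. Comparing volumes gives $r\leq1\leq rR$, so $R^{-1}B\subset M_\sigma K_\sigma\subset RB$. The maximal solution starting at $M_\sigma K_\sigma$ is
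$$K^\sigma_\tau=M_\sigma K_{\sigma+\theta(\sigma)\tau},\qquad
0\leq\tau<\frac{T-\sigma}{\theta(\sigma)},\qquad
\theta(\sigma):=\left(\frac{V(K_\sigma)}{V(B)}\right)^{2\beta}.$$
Theorem \ref{thm:reg} shows that
\begin{equation}\label{e:time}
\sigma<\sigma+\delta\theta(\sigma)<T\qquad\text{for all }\sigma\in[0,T).
\end{equation}
In particular, $V(K_\sigma)\to0$ as $\sigma\to T$.

Let $t_k\to T$ be any sequence in $[0,T)$. By (\ref{e:time}) and the continuity of $\theta$, for large $k$ we can write $t_k=\sigma_k+\delta\theta(\sigma_k)$, and necessarily $\sigma_k\to T$. By Theorem \ref{thm:reg} and the Arzel\`a--Ascoli theorem, a subsequence of the solutions $K^{\sigma_k}_\tau$ converges smoothly on $[\delta/2,\delta]$ to a solution $K^\infty_\tau$ in $\cu_{sym}$. Since $P(K_t)$ is monotone, for each $\tau\in[\delta/2,\delta]$ we have
$$P(K^\infty_\tau)=\lim_{k\to\infty}P\big(K_{\sigma_k+\theta(\sigma_k)\tau}\big)=\lim_{t\to T}P(K_t).$$
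The right side does not depend on $\tau$. So, by Lemma \ref{lem:mon}, the body $K^\infty_\delta=\lim_kM_{\sigma_k}K_{t_k}$ is a centered ellipsoid.

Choose $M$ with $\det M>0$ and $MK_\delta^\infty=B$, and let $L_k\in SL(N)$ be the positive multiple of $MM_{\sigma_k}$ with determinant one. Write $\tilde K_t=(V(B)/V(K_t))^{1/N}K_t$. Then $L_k\tilde K_{t_k}$ is the dilate of $MM_{\sigma_k}K_{t_k}$ with volume $V(B)$, and hence converges smoothly to $B$ along the subsequence.

Finally, fix a metric $d$ inducing the topology of $C^\infty(\Sn)$, and put
$$e(t)=\inf_{L\in SL(N)}d\big(s_{L\tilde K_t},1\big).$$
We have shown that every sequence $t_k\to T$ has a subsequence on which $e$ tends to zero. Hence $e(t)\to0$ as $t\to T$, and any $L_t\in SL(N)$ with $d(s_{L_t\tilde K_t},1)<e(t)+T-t$ has the required property.\qed

\end{document}
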